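\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,times}
\begin{document}

\title{Coexistence and absorption for the rock-scissors-paper game on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition to the absorbing phase of the rock-scissors-paper game is studied by rigorous probabilistic methods. The host is a random regular graph of degree $z$ with $N$ sites, and annealed long-range links are used with probability $P$. For every $z\ge3$ we prove that all three densities stay bounded away from zero for a time exponential in $N$, provided that $P$ lies below an explicit positive threshold $P_*(z)$. The absorbing phase reported at $P=0$ for $z\ge6$ is therefore a finite-size effect. Since $P_*(3)>0.1$, there is also no transition to absorption at the Monte Carlo estimate $P_2=0.079(2)$, where the exponent $3.3$ was fitted. For $P>2/3$, on any regular graph, random initial states with a sufficiently rare species are likely to be absorbed within a time of order $\ln N$.
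\end{abstract}

\maketitle

Cyclic dominance is a basic mechanism for maintaining several species, and its outcome depends strongly on the network that carries the invasions \cite{fath,review}. Random links can synchronize the local cycles into a global oscillation \cite{kuperman,izsak,rulquin}. When the amplitude is large, each species becomes rare once per period, and the question is whether it recovers.

Szolnoki and Szab\'o \cite{source} examined this question for the rock-scissors-paper (RSP) game by Monte Carlo (MC) simulations. They rewired a fraction $Q$ of the links of a lattice and used a temporary random link with probability $P$. For random regular graphs ($Q=1$) they reached two conclusions. First, for degree $z=6$, and presumably for larger $z$, the system is absorbed already at $P=0$. Second, for $z=3$ the relative area $\Phi$ of the limit cycle reaches 1 at $P_2=0.079(2)$, with $1-\Phi\propto(P_2-P)^\gamma$ and $\gamma=3.3(4)$. This exponent was proposed to be universal.

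Approximate theories do not settle the matter. The pair approximation \cite{sato,izsak} predicts absorption even for $z=3$ and $P=0$, while four- and six-site clusters give $P_2=0.019(2)$ and $0.067(4)$ \cite{source}. The closest rigorous results known to us concern the one-dimensional chain \cite{bramson,foxall} and deterministic cyclic automata on trees \cite{automata}.

In this report we prove that both conclusions fail for large systems, and we bound the true threshold from both sides. The proof follows the places where all three species meet. When rare, these places multiply by sending trains of invasion fronts along the branches of the graph. We borrow the passage-time description of one front pursuing another from chase-escape models \cite{kordzakhia,bailey}, and the use of disjoint branches from the contact process \cite{contact}. The RSP game is not monotone, so the main new step is to prove growth in an arbitrary environment.

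We label the species $0,1,2$ modulo 3, with $i+1$ invading $i$, and denote their densities by $\rho_i$. In the model of Refs.~\cite{izsak,source} a site of species $i$ with $k$ predator neighbors is invaded at a rate proportional to $(1-P)k/z+P\rho_{i+1}$. We rescale time so that this rate is
\begin{equation}
k+\delta\rho_{i+1},\qquad \delta=\frac{zP}{1-P},\qquad 0\le P<1 .
\end{equation}
The process is built from independent Poisson \emph{marks}. Each ordered pair of neighbors carries \emph{arrows} at rate 1, along which an invasion occurs if the species allow it. Each site carries \emph{crosses} at rate $\delta$, with labels uniform on $[0,1]$. A cross turns $i$ into $i+1$ if its label is below $\rho_{i+1}$. A \emph{chain} is a path of arrows with increasing times.

A site is a \emph{seed} if it and two of its neighbors carry three different species. The density $s$ of seeds satisfies $\rho_i\ge s/(z+1)$ for each $i$.

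To state the results, put $b=z-1$. For $r>\sqrt b-1$ let $\Delta=(1+r)^2-b$ and
\begin{align}
\bar\tau&=\frac{3}{4r}+\frac{1+6r+10r^2}{(1+2r)^3},\label{tau}\\
A&=\ln\frac{b\bar\tau}{r}+2+\gamma_E-2\bar\tau-\frac{3}{4r},\\
B&=\frac{2}{\Delta}+\frac{2r(r+1)(r+2)}{\Delta^2},
\end{align}
where $\gamma_E=0.577215\ldots$ is Euler's constant. Define
\begin{equation}
\delta_*=\sup_r\frac AB,\qquad P_*(z)=\frac{\delta_*}{z+\delta_*}.
\end{equation}

\textbf{Theorem 1.} \emph{Let $z\ge3$ and $0\le P<P_*(z)$. There is $\epsilon>0$ such that a uniformly random $z$-regular graph has the following property with probability tending to 1 as $N\to\infty$. For any fixed $\sigma>0$ and every initial state with $s\ge\sigma$,
\begin{equation}
\Pr\big[s,\rho_0,\rho_1,\rho_2\ge\epsilon\text{ for all }t\in[C,e^{cN}]\big]\ge1-e^{-cN},
\end{equation}
where $c,C>0$ depend only on $z,P,\sigma$. One value of $\epsilon$ serves for all $P$ in any closed subinterval of $(0,P_*)$.}

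The theorem covers every uncorrelated initial state with positive species probabilities $p_0,p_1,p_2$, including the symmetric one used in the simulations.

\textbf{Theorem 2.} \emph{Let $2/3<P<1$. There is $C=C(z,P)$ such that, on any $z$-regular graph, an uncorrelated initial state becomes homogeneous by time $C\ln N$ with probability at least $1-Cp_0p_1p_2-o(1)$.}

Thus the threshold up to which the conclusion of Theorem 1 holds lies between $P_*(z)$ and $2/3$. Table~\ref{tab} gives values obtained by substitution in the formulas above.

\begin{table}[h]
\caption{\label{tab}Lower bounds for $P_*(z)$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$&$r$&$\bar\tau$&$A$&$B$&$P_*(z)$\\ \hline
3&5/2&0.6634&0.3169&0.9447&$>0.100$\\
4&7/2&0.4965&0.5156&0.6982&$>0.155$\\
6&5&0.3611&0.6864&0.5016&$>0.185$
\end{tabular}
\end{ruledtabular}
\end{table}

The threshold is positive for every degree. For $z\ge4$ the choice $r=2\sqrt b$ gives $1.6/r\le\bar\tau\le2/r$, whence $A\ge\ln0.4+2+\gamma_E-19/(4r)>0$. For $r=3\sqrt b$ and $z\to\infty$ we have $A\to2+\gamma_E+\ln(2/9)$ and $\sqrt b\,B\to27/32$. Hence $P_*(z)>1.27/\sqrt z$ for large $z$.

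An orbit with all $\rho_i\ge\epsilon$ has $\Phi\le(1-3\epsilon)^2$. For $z=3$, therefore, $1-\Phi$ is bounded below uniformly near $P=0.079$ and cannot vanish there with any exponent.

We begin the proof of Theorem 1 on the Bethe lattice, with two facts about what a finite sequence of invasions can achieve.

\textbf{Lemma 1.} \emph{(a) If a finite connected set contains all three species, invasions inside it can create a seed in it. (b) Let $x_0$ be a seed and $x_0,\dots,x_n$ a path with $n\ge4$. Invasions can put $(0,2,1)$ on $(x_{n-2},x_{n-1},x_n)$ without involving any site whose path to $x_0$ passes through $x_n$, other than $x_n$ itself.}

For (a), a minimal connected subset containing all three species is a path with two species at its ends and the third in its interior. Let the predator of the interior advance until one interior site is left.

For (b), note that a finite connected set $J$ can always be made uniform. One grows a uniform part, which either invades the next differing site or is overrun by it. If three sites adjacent to $J$ carry different species, they can then sweep $J$ in turn. So $J$ can be painted with any species while these three \emph{reservoirs} stay unchanged.

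To obtain reservoirs, assume by symmetry that $x_0$ carries 1 and has neighbors $u$ and $v$ carrying 2 and 0. Let $w$ be a third neighbor of $x_0$, and let $v',v''$ be further neighbors of $v$. First let $v$ invade any 2 on $v',v''$. If both now carry 0, pass 1 along $x_0,v,v''$. If both carry 1, pass 2 along $u,x_0,w$ and then 0 along $v,x_0,w$, omitting impossible invasions; this leaves 0 on $w$. In every case $u,w,v',v''$ now carry all three species.

One species $i$ occurs twice on these four sites. Painting $\{x_0,v\}$ with $i+1$ and invading one of the two makes $i+1$ the repeated species. At most one of the four sites lies on the path, and we continue until its species is the repeated one. Three sites off the path are then reservoirs for $J=\{v,x_0,\dots,x_n\}$.

Finally, take neighbors $y$ of $x_{n-2}$ and $y'$ of $x_{n-1}$ off the path. Paint $J\cup\{y,y'\}$ with 0, then $J\cup\{y'\}$ with 2, and then $J$ with 1. Pass 2 along $y',x_{n-1},x_{n-2}$, and 0 from $y$ to $x_{n-2}$. This proves Lemma 1.

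Next we study the \emph{tree process}. This is the game on the Bethe lattice in which a cross turns 2 into 0 and has no other effect. For $\delta>0$ it describes a period when $\rho_0\approx1$, and for $\delta=0$ it is the original game. We use two elementary bounds for a given site $y$ and a time interval of length $t$:
\begin{align}
\Pr[\text{a chain reaches $y$ from distance $k$}]&\le(ezt/k)^k,\label{fast}\\
\Pr[\text{chains from $y$ miss a site at distance $k$}]&\le(2z)^ke^{-t/2}.\label{slow}
\end{align}
Both follow by summing over at most $z^k$ paths. The passage time of each path is a sum $\Gamma_k$ of $k$ unit exponential variables.

Fix a ray $(x_n)$. The sites \emph{beyond} $x_m$ are those in the branch entered through $x_{m+1}$. Call a set \emph{clean} if it contains no 2 (when $\delta>0$), or if it lacks some species (when $\delta=0$).

\textbf{Lemma 2.} \emph{For $0\le\delta<\delta_*$ there are positive integers $\ell,H,R$ with the following property. Suppose that $x_{m-1}$ is a seed and that the sites beyond $x_m$ within distance $R$ form a clean set. Then there is an event of probability at least $p=2b^{-\ell}$ on which $x_{m+\ell-1}$ is a seed after time $H$, and no chain leads from $x_m$ to $x_{m+\ell+1}$ during that time. Given the initial state, the event is determined by the marks within distance $R$ of $x_m$ during that time.}

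We set $m=0$ and, if $\delta=0$, relabel so that the missing species is 2. It suffices to obtain probability $3b^{-\ell}$ when there is no 2 anywhere beyond $x_0$. Indeed, for large $R$, Eq.~(\ref{fast}) bounds by $b^{-\ell}$ the probability of a chain from distance $R$ to distance $\ell+1$ within time $H$. Excluding such chains makes the outcome depend only on the ball of radius $R$.

During $[0,1]$ we require the arrows of Lemma 1(b) that put $(0,2,1)$ on $(x_1,x_2,x_3)$, and no other mark touching the sites involved. We then prescribe all marks acting on $x_1,x_2,x_3$ so that $x_3$ carries species $j$ during $[T_3^j,T_3^{j+1})$ for $j=1,2,3$. Here species 3 means 0, $T_3^1=1$, and the three intervals have lengths
\begin{equation}
\ell^{0.9},\qquad\ell^{0.8},\qquad\ell^{0.7},\label{lags}
\end{equation}
up to bounded errors. This takes three arrows and has probability $e^{-O(\ell^{0.9})}$.

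Let $T^j_{n+1}$ be the time of the first arrow $x_n\to x_{n+1}$ after $T^j_n$. We will impose
\begin{equation}
|T^j_n-T^j_3-(n-3)\bar\tau|\le\ell^{0.6},\qquad3\le n\le\ell,\label{tube}
\end{equation}
so that the fronts keep the lags (\ref{lags}) to leading order. For $n\ge4$, no 2 reaches $x_n$ or its side branches before $T^2_n$. Hence $x_n$ carries 1 throughout $[T_n^1,T_n^2)$.

Consider first $\delta=0$, and use $\bar\tau=1$ in place of Eq.~(\ref{tau}). By Kolmogorov's inequality, Eq.~(\ref{tube}) holds for $j=1,\dots,4$ with probability tending to 1 as $\ell\to\infty$. By Eqs.~(\ref{fast}) and (\ref{slow}), so do the following statements, simultaneously for the side branches of all $x_n$ with $4\le n\le\ell$.

(i) During $[T^1_n,T^2_n)$ chains from $x_n$ cover depth $\ell^{0.85}$.

(ii) During $[T^2_n,T^3_n)$ chains from $x_n$ cover depth $\ell^{0.75}$, and no chain comes from depth $\ell^{0.85}$ to depth $\ell^{0.75}$.

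(iii) During $[T^3_n,T^4_n)$ no chain reaches $x_n$ from depth $\ell^{0.75}$.

Induction in time now shows that $x_n$ carries $j$ throughout $[T^j_n,T^{j+1}_n)$ for $j=1,2,3$. By (i)--(iii), each front fills the side branches so deeply that no predator of the next species returns in time. The site $x_{n+1}$ carries $j-1$ or $j$. The site $x_{n-1}$ carries $j$ until $T^{j+1}_{n-1}$ and then sends no arrow to $x_n$ before $T^{j+1}_n$. At time $T^1_\ell$, therefore, the last $O(\ell^{0.9})$ sites up to $x_\ell$ read $0\,2\cdots2\,1\cdots1$.

For $\delta>0$ we choose $r$ with $A>\delta B$ and follow only the first two fronts. The second must now outrun the 0's that crosses create behind it, both on the ray and in the side branches.

For $n\ge4$ we define a lifetime $L_n$ from the marks in the side branches and the crosses at $x_n$. Put $L_n=0$ if chains from $x_n$ fail to cover depth $\ell^{0.85}$ during the time $\ell^{0.9}/2$ preceding $T_n^2$. Otherwise $L_n$ is the time from $T_n^2$ until the first of three events: a cross at $x_n$; the completion of a chain from $x_n$ to a side site, a cross there, and a chain back; or the arrival at $x_n$ of a chain from depth $\ell^{0.85}$. These chains use only marks after $T_n^2$. Before $T_n^2+L_n$, the 2 at $x_n$ can be removed only by a neighbor on the ray.

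Given the arrows, the first two events are avoided up to age $a$ if no cross falls in a certain space-time set. There are $(b-1)b^{k-1}$ side sites at depth $k$, so the mean measure of this set is
\begin{equation}
F(a)=a+(b-1)\sum_{k\ge1}b^{k-1}\big\langle(a-\Gamma_{2k})^+\big\rangle .
\end{equation}
By Jensen's inequality they are avoided with probability at least $e^{-\delta F(a)}$. Avoiding them and avoiding the third event are both decreasing in the marks, hence positively correlated \cite{harris}. The covering condition involves earlier marks and is independent of both. Thus, uniformly for $a\le\ell^{0.7}$,
\begin{equation}
\Pr[L_n>a]\ge[1-o(1)]\,e^{-\delta F(a)}.\label{life}
\end{equation}

As in Ref.~\cite{bailey}, we define loss times recursively. Put $D_3=T^3_3$, $L_3=T_3^3-T_3^2$, and
\begin{equation}
D_n=\min(T^2_n+L_n,\;D_{n-1}+E_n),\label{loss}
\end{equation}
where $E_n$ is the wait from $D_{n-1}$ to the next arrow $x_{n-1}\to x_n$. Let $\mathcal S$ be the event that Eq.~(\ref{tube}) holds for $j=1,2$ and that $D_n>T^2_{n+1}$ for $3\le n<\ell$.

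Call $x_n$ protected at time $t\le T^1_\ell$ if $T^2_n\le t$ and $D_k>t$ for all $k\ge n$ with $T^2_k\le t$. On $\mathcal S$ the tip of the second front is always protected, and induction in time shows that protected sites carry 2. Indeed, their lifetimes have not expired, the neighbor ahead is protected or carries 1, and the neighbor behind is protected or has sent no arrow forward since its loss time. At time $T^1_\ell$ the last $O(\ell^{0.9})$ sites up to $x_\ell$ therefore read $2\,1\cdots1$.

We now estimate $\Pr[\mathcal S]$. On the link $x_n\to x_{n+1}$ we measure waits from $T^1_n$, $T^2_n$, and $D_n$. These instants do not depend on that link, and on $\mathcal S$ each wait ends before the next begins. We may therefore treat all waits as unit exponentials, independent of each other and of the independent lifetimes.

Put $\tau_n=T^2_{n+1}-T^2_n$, $W_{\ell-1}=\tau_{\ell-1}$, and
\begin{equation}
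V_n=(W_{n+1}-E_{n+1})^+,\qquad W_n=\tau_n+V_n ,
\end{equation}
which is Lindley's queueing recursion run backward. Unfolding Eq.~(\ref{loss}) shows that $D_n>T^2_{n+1}$ for all $n$ exactly when $L_n>W_n$ for all $n$. The joint density of the $W_n$ and $V_n$ is
\begin{equation}
e^{-W_{\ell-1}}\prod_n e^{-(W_{n+1}-V_n)}e^{-(W_n-V_n)}\label{true}
\end{equation}
on $0\le V_n\le M_n=\min(W_n,W_{n+1})$. The reference measure for each $V_n$ is Lebesgue measure plus a unit mass at 0.

We compare this with a trial law. Under it the $W_n$ are independent with density $g(w)=r^2we^{-rw}$. Given these, the $V_n$ are independent with densities $e^{V_n-M_n}$. The waits of the first front are independent exponentials with mean $\bar\tau$. Elementary integrals give
\begin{gather}
\langle W\rangle=\frac2r,\quad\langle M\rangle=\frac5{4r},\quad
-\langle\ln g(W)\rangle=1+\gamma_E-\ln r,\nonumber\\
\langle M-V\rangle=\langle1-e^{-M}\rangle=\frac{1+6r+10r^2}{(1+2r)^3},
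\end{gather}
so that $\langle\tau_n\rangle=\bar\tau$. The Laplace transform of $F$ is $\hat F(r)=(r+2)/(r\Delta)$, whence $\langle F(W)\rangle=-r^2\hat F'(r)=B$.

Per step, the logarithm of the ratio of Eq.~(\ref{true}) to the trial density has mean
\[
\langle-2W+V+M-\ln g(W)\rangle=1+\gamma_E-\ln r-\bar\tau-\frac3{4r}.
\]
The first front contributes $1-\bar\tau+\ln\bar\tau$, and the sum of the two is $A-\ln b$.

Under the trial law, terms two or more steps apart are independent. The law of large numbers and Kolmogorov's inequality apply to the even and odd terms separately. With trial probability tending to 1, Eq.~(\ref{tube}) thus holds, all $W_n\le\ell^{0.7}$, and the averages above are attained up to $o(1)$. Using Eq.~(\ref{life}) we obtain
\begin{equation}
\Pr[\mathcal S]\ge b^{-\ell}\,e^{[A-\delta B-o(1)]\ell}.
\end{equation}

In both cases we finish from the stopping time $T^1_\ell$, with $H=\lceil\bar\tau\ell+\ell^{0.9}\rceil$. Within one time unit, prescribed arrows advance the 2 to $x_{\ell-1}$, and further arrows or one cross put 0 on $x_{\ell-2}$. No other mark acts on the sites involved during this unit. Until time $H$ we also forbid any further mark acting on the last three sites, and any arrow $x_\ell\to x_{\ell+1}$. These requirements have probability $e^{-O(\ell^{0.9}\ln\ell)}$. No chain from $x_0$ reaches $x_\ell$ before $T^1_\ell$, so none reaches $x_{\ell+1}$ by time $H$. For large $\ell$ the total probability exceeds $3b^{-\ell}$, which proves Lemma 2.

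Since a ray has $b^\ell$ continuations of length $\ell$, Lemma 2 doubles the mean number of seeds in a clean environment. The next step removes the assumption on the environment, using the fact that an environment which keeps obstructing the fronts must itself produce many seeds.

\textbf{Lemma 3.} \emph{Let $0\le\delta<\delta_*$. Start the tree process from any state with a seed at $x_0$, and let $u(t)$ be the mean number of seeds in a given branch at $x_0$. Then $u(t)/t^2$ is unbounded over the positive integers.}

Suppose that it is bounded. Call a site \emph{disturbed} if the ball of radius $R+1$ around it contains all three species ($\delta=0$) or adjacent sites carrying 1 and 2 ($\delta>0$). A bounded number of prescribed marks then creates a seed in that ball. For $\delta=0$ this is Lemma 1(a). For $\delta>0$, another neighbor of the 2 can be brought to 0 by at most one invasion and one cross.

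By the strong Markov property, a first disturbance before time $t$ is followed, with probability bounded below, by a nearby seed at an integer time in $[1,t+2]$. Choose the ray $(x_n)$ uniformly at random in the branch. Summing over the $b^{m-1}$ sites at depth $m>R+2$ gives
\begin{equation}
\Pr[x_m\text{ is disturbed by time }t]\le Cb^{-m}(t+2)^3.\label{quiet}
\end{equation}

Take large integers $t_0,m_0$, and put $t_k=t_0+kH$ and $m_k=m_0+k\ell$. Given the ray, we construct two processes $\xi$ and $\xi'$ by successive conditioning of the marks.

First, no mark acts on the three sites forming the initial seed before $t_0$. Also, no mark touches $\Lambda$ during $[t_0-1/|\Lambda|,t_0]$, where $\Lambda$ is the finite set used in Lemma 1(b) with $n=m_0$. These conditions have probability at least $e^{-3(z+\delta)t_0-2z-\delta}$, whatever the value of $m_0$.

The process $\xi$ uses these marks. The process $\xi'$ has in addition, at random ordered times in the empty interval, the arrows that make $x_{m_0-1}$ a seed. After $t_0$ both use the same marks. At each $t_k$, if $\xi'$ satisfies the hypothesis of Lemma 2 at $m_k$, we condition the marks in $[t_k,t_{k+1}]$ on the event of that lemma. At the first failure we stop conditioning.

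As long as no failure has occurred, $\xi'$ has a seed at $x_{m_k-1}$ at time $t_k$. It also agrees with $\xi$ beyond $x_{m_k}$, because a discrepancy can spread only along a chain. A failure at $t_k$ therefore requires that the ball of radius $R$ around $x_{m_k}$ not be clean in $\xi$.

Up to $t_k$ the law of $\xi$ has density at most $C(t_0)p^{-k}$ relative to the unconditioned law. By Eq.~(\ref{quiet}), the conditioned probability that some $x_{m_k}$ is disturbed in $\xi$ by time $t_k$ is at most
\begin{equation}
C'(t_0)\,b^{-m_0}\sum_{k\ge0}2^{-k}(t_k+2)^3.\label{fail}
\end{equation}
For $\delta=0$ this is the only cause of failure.

For $\delta>0$ no 2 is born within distance $R$ of an undisturbed site. The only other cause is then that some site in this ball has had no cross by time $t_k$. Its crosses are unconditioned during $[0,t_0-1]$ and during every stage $j$ with $(k-j)\ell>2R$. Summed over $k$, this cause has probability at most $Ce^{-\delta t_0}$, with $C$ independent of $t_0$ and $m_0$.

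Choosing first $t_0$ and then $m_0$ large, we find that no failure ever occurs with probability at least $1/2$. Up to $t_k$ the law of $\xi'$ has density at most $C(t_0,m_0)p^{-k}$ relative to the unconditioned law. Consequently
\begin{equation}
u(t_k)\ge c\,b^{m_k-2}p^k=c'\,2^k
\end{equation}
with $c'>0$. This contradiction proves Lemma 3.

We now return to finite graphs. We call an event \emph{overwhelmingly likely} if it fails with probability at most $e^{-cN}$ for large $N$. Consider a sum of at most $N$ bounded variables, each determined by the marks within a fixed distance of its own site. It splits into boundedly many sums of independent variables. By Hoeffding's inequality it is overwhelmingly likely to lie within any fixed multiple of $N$ of its mean. Counting the seeds on whose three sites no mark acts shows, for example, that for fixed $T$ and $s(0)\ge\sigma$ it is overwhelmingly likely that
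\begin{equation}
s(t)\ge\tfrac12e^{-3(z+\delta)T}\sigma\quad\text{for all }t\le T.\label{keep}
\end{equation}

Two standard properties of random regular graphs are needed. Both hold with probability tending to 1. For fixed $K$, all but $\sqrt N$ sites have a ball of radius $2K$ that is a tree \cite{bollobas}. For each $\beta>0$ there is $\beta'>0$ such that every set of $v\le\beta'N$ sites spans at most $(1+\beta)v$ links \cite{hoory}.

\textbf{Lemma 4.} \emph{Let $0\le\delta<\delta_*$. There are $K$, $\eta\in(0,1/4)$, and $\sigma_0>0$ with the following property. For fixed $0<\sigma\le\sigma_0$ and any state with $s\ge\sigma$, there is an integer $t\in[1,K]$ for which it is overwhelmingly likely that either $s(t)\ge2\sigma$, or $\delta>0$ and $\rho_0<1-\eta$ at some time in $[0,t]$.}

In Lemma 3, count only those seeds whose closed neighborhood lies at distance less than $K$ from $x_0$ and is reached by no chain from distance $K$. The mean of this count depends only on the initial state in the ball of radius $K$, and it increases to $u(t)$ as $K\to\infty$. The set of states with a seed at $x_0$ is compact. Hence there is a single $K$ such that every such state has an integer $t\in[1,K]$ at which the mean exceeds $20t^2$.

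Set the count to zero if some cross in the ball has a label outside $(\eta,1-\eta)$ before time $K$. For small $\eta$ the finitely many strict inequalities persist. While $\rho_0\ge1-\eta$, the remaining crosses act exactly as in the tree process.

On the graph choose a set $S$ of seeds with tree-like balls, with $0.9\sigma N\le|S|\le\sigma N$. A branch at $x\in S$ is \emph{free} if it contains no site of $S$ within distance $2K$. Free branches of different sites, cut at depth $K$, are disjoint. Indeed, if those of $x$ and $x'$ met, the path from $x'$ to a common site would pass through $x$, so the branch of $x'$ would not be free.

Let $f$ be the number of sites of $S$ with a free branch. From each of the others draw, in each of its $z$ branches, a path of length at most $2K$ to $S$. The union has $v\le(1+2Kz)|S|$ sites. The sites without a free branch have degree at least 3 in it, and only the other $f$ sites of $S$ can have degree 1. Summing the degrees gives
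\[
(|S|-f)-f\le2\beta v ,
\]
provided that $v\le\beta'N$. With $2\beta(1+2Kz)=1/3$ and $\sigma_0$ small, we get $f\ge|S|/3\ge0.3\sigma N$.

Since $\sum_tt^{-2}<2$, at least $0.15\sigma N/t^2$ of these $f$ seeds share some value of $t$. Their counts refer to disjoint branches and have total mean at least $3\sigma N$. Concentration proves Lemma 4.

For $\delta>0$ we also need to know that a change of the dominant species takes a bounded time.

\textbf{Lemma 5.} \emph{Let $\delta>0$, $0<\eta<1/4$, and $a=8/(\delta\eta)$. For each $T$ there is $\epsilon'>0$ such that the following is overwhelmingly likely on any $z$-regular graph when $\rho_2(0)\le\epsilon'$. Whenever $\rho_0(t)<1-\eta$, we have $\rho_1\ge1-\eta$ throughout $[t+a,T]$.}

The change in each density is the integral of its drift plus a martingale, with jumps $1/N$ at total rate $O(N)$. It is overwhelmingly likely that the martingales stay within $\epsilon'$ of zero up to $T$. The drift of $\rho_2$ is at most $(z+\delta)\rho_2$, so $\rho_2\le2\epsilon'e^{(z+\delta)T}$. The drift of $\rho_1$ is at least $\delta\rho_1(1-\rho_1)-(z+2\delta)\rho_2$. For small $\epsilon'$ we thus have $\rho_2\le\eta/4$ and
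\[
\rho_1(t')-\rho_1(t)\ge\delta\int_t^{t'}\rho_1(1-\rho_1)-\frac\eta4
\]
for all $t<t'\le T$. Starting from at least $3\eta/4$, the density $\rho_1$ stays at least $\eta/2$, reaches $1-\eta/2$ within time $a$, and afterwards stays above $1-\eta$. This proves Lemma 5.

To complete Theorem 1, we show that there are $\sigma_1>0$ and $T$ with the following property. For fixed $\sigma\le\sigma_1$, a state with $s\ge\sigma$ is overwhelmingly likely to reach $s\ge2\sigma$ at some time in $[1,T]$. For $\delta=0$ this is Lemma 4.

For $\delta>0$ let $q=\frac12e^{-3(z+\delta)(K+a)}$, and let $n$ be the least integer with $2^nq\ge2$. Put $T=(n+1)K+a$, take $\epsilon'$ from Lemma 5, and require $\sigma_1\le\sigma_0/2$.

Suppose first that some density, say $\rho_2$, is at most $\epsilon'$. By Lemma 4, either $s$ reaches $2\sigma$ or $\rho_0$ is below $1-\eta$ at some time up to $K$. In the latter case $\rho_1\ge1-\eta$ throughout $[K+a,T]$, and $s(K+a)\ge q\sigma$ by Eq.~(\ref{keep}). Then $n$ applications of Lemma 4, with the species relabeled, give $s\ge2\sigma$.

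Suppose instead that all densities exceed $\epsilon'$. They are overwhelmingly likely to stay above $\frac12\epsilon'e^{-z-\delta}$ during $[0,1]$. Crosses with labels below this value turn any given site into a seed with probability bounded below. By concentration, $s(1)\ge2\sigma_1$ if $\sigma_1$ is small enough.

Starting from any $\sigma>0$, the seed density therefore reaches $\sigma_1$ in bounded time. After that it is at least $\sigma_1$ at a sequence of times with spacings in $[1,T]$, and Eq.~(\ref{keep}) bounds it in between. Each step fails with exponentially small probability, so a union bound covers exponentially many steps. The finitely many means used in Lemma 4 are continuous in $\delta$, and the other estimates are locally uniform for $\delta>0$. This gives the stated uniformity of $\epsilon$ and proves Theorem 1.

We turn to Theorem 2, where $\delta>2z$. Let $\mathsf A$ be the adjacency matrix, choose $2/\delta<\theta<1/z$, and put $G=\sum_{k\ge1}\theta^{k-1}\mathsf A^k$. This matrix has row sums $h=z/(1-\theta z)$. Entry by entry it satisfies $G\ge\mathsf A$ and $\mathsf AG\le G/\theta$.

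Write $n_i=N\rho_i$. Let $e_{ij}$ and $Z_{ij}$ be the sums of $\mathsf A_{xy}$ and $G_{xy}$ over sites $x$ of species $i$ and $y$ of species $j$. We measure the distance from extinction by
\begin{equation}
Y=N\rho_0\rho_1\rho_2+\rho_0Z_{12}+\rho_1Z_{20}+\rho_2Z_{01}.
\end{equation}
This is the sum of the kernel $(N^{-1}+G_{xy}+G_{yw}+G_{wx})/N$ over triples carrying $(0,1,2)$. Applying $\mathsf A$ to one variable, or averaging over it, increases the kernel by at most a constant factor. The generator $\mathcal L$ of the process therefore satisfies $\mathcal LY\le CY$ in every state.

We show that $Y$ decays while $\rho_0\ge1-\eta$, for a new small constant $\eta$. Set $\alpha=1/(z+\delta+2)$ and
\begin{align*}
X_1&=n_1-\alpha e_{11},&\lambda_1&=z+\delta-2\alpha z,\\
X_2&=n_2+e_{22},&\lambda_2&=z+\delta-2\delta\eta .
\end{align*}
Then $n_1/2\le X_1\le n_1$. A new 1 raises $X_1$ by at most $1-2\alpha$ if it comes from an arrow, and by at most 1 otherwise. The loss of a 1 does not raise $X_1$. Hence
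\begin{equation}
\mathcal LX_1\le(1-2\alpha)(zn_1-e_{11})+\delta n_1\le\lambda_1X_1.
\end{equation}

Using $e_{20}=zn_2-e_{22}-e_{12}$, we also have
\begin{align*}
\mathcal Ln_2&\le-\lambda_2n_2+e_{22}+2e_{12},\\
\mathcal Le_{22}&\le-2\delta(1-\eta)e_{22}+2(z+\delta)e_{12}.
\end{align*}
Since $\delta\ge z+1$, these give $\mathcal LX_2\le-\lambda_2X_2+CZ_{12}$. Counting births of both species, and only those deaths of 2 that are due to crosses, gives
\begin{equation}
\mathcal LZ_{12}\le\Big[\frac2\theta-\delta(1-\eta)\Big]Z_{12}+\frac{2\delta h\,n_1n_2}N .
\end{equation}

The variables $X_1$ and $X_2$ jump together only when 1 turns into 2, and then in opposite directions. Thus $Y_0=X_1X_2/N+\mu Z_{12}$ satisfies
\begin{align*}
\mathcal LY_0\le{}&-(2\alpha z-2\delta\eta-4\mu\delta h)X_1X_2/N\\
&-\{\mu[\delta(1-\eta)-2/\theta]-C\eta\}Z_{12}.
\end{align*}
Choosing first $\mu>0$ and then $\eta$ small, we get $\mathcal LY_0\le-\kappa Y_0$ with $\kappa>0$. Because $Z_{01}\le hn_1$ and $Z_{20}\le hn_2$, the functions $Y$ and $Y_0$ agree up to constant factors when $\rho_0\ge1/2$. The same statements hold for the other dominant species.

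As in the average Lyapunov function method \cite{hofbauer}, long periods of decay outweigh short passages between them. Fix $T$, take $\epsilon'$ from Lemma 5, and suppose that $0<Y\le\epsilon'^3N$. Some density, say $\rho_2$, is then at most $\epsilon'$. We use optional stopping on three successive intervals: until $\rho_0<1-\eta$, for a further time $a$, and then while $\rho_1\ge1-\eta$. By Lemma 5 they are overwhelmingly likely to cover $[0,T]$, so
\[
\langle Y(T)\rangle\le Ce^{Ca-\kappa(T-a)}Y(0)+CNe^{-cN}.
\]
A nonzero $Y$ is at least $N^{-2}$. For large $T$, and then large $N$, the right side is therefore at most $Y(0)/2$.

It follows that $2^kY(kT)$ is a supermartingale until $Y(kT)$ first exceeds $\epsilon'^3N$. Initially $\langle Y\rangle\le(1+3h)Np_0p_1p_2$, so this happens with probability at most $Cp_0p_1p_2$. Apart from that event and one of probability $O(1/N)$, we have $Y=0$ after $\lceil4\log_2N\rceil$ steps, and a species is extinct. If two species remain, their $n$ predators increase at a rate of at least $\delta n(N-n)/N$. They fill the graph in a further time $O(\ln N)$ with probability tending to 1. This proves Theorem 2.

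In conclusion, the RSP game on large random regular graphs keeps all three species for an exponentially long time, for every degree $z\ge3$ and every $P<P_*(z)$. There is no degree above which quenched randomness alone produces an absorbing phase on these graphs. For $z=3$ coexistence extends beyond $P=0.1$, so the power law fitted at $P_2=0.079(2)$ cannot be the critical behavior of the infinite system. This is compatible with the MC data themselves, since a simulation cannot distinguish absorption from an orbit whose smallest density is below $1/N$.

Several questions remain open. Our proof gives no numerical value for $\epsilon$ and does not show that the surviving state is periodic. Theorem 2 is informative only when one species is initially rare, and Theorem 1 does not cover partially rewired lattices ($Q<1$). Further work is needed to locate the transition, to decide whether it scales as $z^{-1/2}$ like our lower bound, and to find how $\Phi$ approaches 1.

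\end{document}
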